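\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Commuting partial normal subgroups and $p'$-elements]{Commuting partial normal subgroups and elements of order prime to $p$}
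\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke proved that, for each partial normal subgroup $\N$ of a locality $(\L,\Delta,S)$, there is a largest partial normal subgroup $\N^\perp$ commuting with $\N$. For linking localities she also gave a criterion for commuting and identified $\N^\perp\cap S$ with $C_S(\N)$ for the principal choices of $\Delta$. We give a short proof of the whole theorem. It rests on one observation: a $p'$-element which centralizes a centric subgroup of $T=\N\cap S$ centralizes $T$. This allows us to obtain $\N^\perp$ from the kernel of a permutation action. The same observation yields short proofs that the generalized Fitting subgroup of a linking locality is centric, and that partial normal subgroups of regular localities are regular.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Fusion systems and linking localities}
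Fix a prime $p$. Chermak \cite{Ch13} introduced localities in order to prove that each saturated fusion system has a unique centric linking system. A locality $(\L,\Delta,S)$ consists of a finite partial group $\L$, whose product $\Pi$ is defined on a set $\D$ of words, a maximal $p$-subgroup $S$, and a set $\Delta$ of subgroups of $S$, the \emph{objects}, which determines $\D$. Conjugation in $\L$ generates a fusion system $\F=\F_S(\L)$, and one speaks of a locality \emph{over} $\F$.

The normal structure of localities was studied by Chermak \cite{Ch22,ChIII} and by Henke \cite{He}. We give a simpler proof of the main theorem of \cite{He}, which is Theorem~\ref{T1} below. The method also proves Theorems~\ref{T2} and~\ref{T3}. All three carry the same numbers as in \cite{He}. The theory of components and the E-balance theorem, which are built on them there, are not revisited.

\begin{Defn}
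A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$. A locality $(\L,\Delta,S)$ over $\F$ is a \emph{linking locality} if $\F$ is saturated, $\F^{cr}\subseteq\Delta$, and $N_\L(P)$ has characteristic $p$ for all $P\in\Delta$. It is \emph{subcentric} if in addition $\Delta$ is the set $\F^s$ of subcentric subgroups.
\end{Defn}

This agrees with the definition in \cite{He}; see (L10) below.

\subsection*{Commuting partial normal subgroups}
Since products and conjugates need not exist, commutation is defined conditionally.

\begin{Defn}
Let $\X,\Y\subseteq\L$. Then $\X$ \emph{commutes with} $\Y$ if $(y,x)\in\D$ and $xy=yx$ whenever $x\in\X$, $y\in\Y$ and $(x,y)\in\D$. The set $\X$ \emph{fixes $\Y$ under conjugation}, or briefly \emph{fixes} $\Y$, if $y^x=y$ whenever $x\in\X$, $y\in\Y$ and $y^x$ is defined. The \emph{centralizer} $C_\L(\Y)$ consists of those $x$ for which $y^x$ is defined and equal to $y$ for all $y\in\Y$.
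\end{Defn}

Below, $\F^q$ is the set of quasicentric subgroups, and $\delta(\F)$ is given by Definition~\ref{D:regular}.

\begin{Th}[Henke]\label{T1}
Let $\M$ and $\N$ be partial normal subgroups of a locality $(\L,\Delta,S)$ over $\F$.
\begin{itemize}
\item[(a)] Among the partial normal subgroups commuting with $\N$ there is a largest one, $\N^\perp$. It satisfies $\N\subseteq(\N^\perp)^\perp$ and $\N^\perp\cap S\leq C_S(\N)$.
\item[(b)] The following are equivalent: \textup{(i)} $\M$ commutes with $\N$; \textup{(ii)} $\N$ commutes with $\M$; \textup{(iii)} $\M$ fixes $\N$ under conjugation.
\item[(c)] $(\M\N)^\perp=\M^\perp\cap\N^\perp$.
\item[(d)] If $\M$ commutes with $\N$ and $(m,n)\in\D\cap(\M\times\N)$, then $S_m\cap S_n=S_{(m,n)}=S_{(n,m)}$. In a linking locality this group also equals $S_{mn}$.
\item[(e)] In a linking locality, each of the following is equivalent to \textup{(i)--(iii)}:
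\begin{itemize}
\item[(iv)] $\M\cap S\subseteq\N^\perp$ and $\N\cap S\leq C_S(\M)$;
\item[(v)] $\M\cap S\subseteq\N^\perp$ and $\N\cap S\subseteq\M^\perp$.
\end{itemize}
\item[(f)] In a linking locality with $\F^q\subseteq\Delta$ or $\delta(\F)\subseteq\Delta$, we have $\N^\perp\cap S=C_S(\N)$.
\end{itemize}
\end{Th}

\begin{Defn}
A partial normal subgroup $\N$ of a linking locality $\L$ is \emph{centric} if $\N^\perp\subseteq\N$, and \emph{radical} if $O_p(\L)\subseteq\N$. The \emph{generalized Fitting subgroup} $F^*(\L)$ is the intersection of those which are both.
\end{Defn}

\begin{Th}[Chermak, Henke]\label{T2}
In a linking locality $\L$, the centric radical partial normal subgroups are closed under intersection. In particular, $F^*(\L)$ is centric radical.
\end{Th}

\subsection*{Regular localities}
A saturated fusion system $\F$ has a subcentric locality $\L^s$, unique up to an isomorphism which is the identity on $S$. So the following set depends only on $\F$.

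\begin{Defn}\label{D:regular}
Put $\delta(\F):=\{P\leq S\colon P\cap F^*(\L^s)\in\F^s\}$. A linking locality over $\F$ is \emph{regular} if its set of objects is $\delta(\F)$.
\end{Defn}

\begin{Th}[Chermak, Henke]\label{T3}
Let $\N$ be a partial normal subgroup of a regular locality $(\L,\Delta,S)$. Put $T:=\N\cap S$ and $\E:=\F_T(\N)$. Then $\E$ is saturated,
\[\delta(\E)=\{U\leq T\colon UC_S(\N)\in\Delta\},\]
and $(\N,\delta(\E),T)$ is a regular locality over $\E$. Furthermore,
\[C_\L(\N)=\N^\perp=O^p(C_\L(T))\,C_S(\N)\unlhd\L.\]
\end{Th}

Here $O^p(C_\L(T))$ is the intersection of all $\K\unlhd C_\L(T)$ with $C_S(T)\K=C_\L(T)$.

\subsection*{Overview and comparison to the earlier approaches}
Let $T=\N\cap S$. The difficulty in Theorem~\ref{T1} is to produce a large partial normal subgroup commuting with $\N$. Chermak and Henke write down a candidate, the product of a subgroup of $S$ with a $p$-residual of $C_\L(T)$, and then verify its properties. In \cite[Chapters~7--10]{He} this requires a theory of residuals, a theory of $\N$-replete localities, the focal subgroup of $C_\F(T)$, and Chermak's theorem that $TC_S(T)$ is strongly closed. The proof of Theorem~\ref{T3} there also passes through centric partial normal subgroups and central products of fusion systems.

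We use none of these. Our tool is Lemma~\ref{L:key}, which says that a $p'$-element centralizing a centric subgroup of $T$ centralizes $T$. Its proof considers the largest subgroup of $S$ normalized by the element. Two applications of the lemma show that a restriction of $N_\L(T)$ acts by conjugation on a generating subset of $\N$. The kernel of the action is automatically partial normal and meets $S$ in $C_S(\N)$. From then on, a radical $\N$ is centric exactly when no non-trivial $p'$-element centralizes $T$, and Theorem~\ref{T2} follows from further applications of the same lemma. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S:commute}--\ref{S:linking}, and Theorem~\ref{T3} in Section~\ref{S:regular}.

Several ideas are borrowed. Section~\ref{S:commute} condenses \cite[Chapter~5]{He}, except for the short argument for $S_{mn}$, which replaces an analysis of Chermak's relation $\uparrow$. The $\N$-radical objects, the set $\F_T^c$, Lemmas~\ref{L:NLT} and~\ref{L:local}(a), and the computation in Lemma~\ref{L:criterion} come from \cite{He}. The aim of showing that products of centric subgroups of $T$ and $C_S(T)$ are objects goes back to \cite{ChIII}, as does the outline of the proof of Theorem~\ref{T2}. Coprime action is used to pass from a subgroup of $T$ to its normalizer in \cite[Chapter~6]{As} and \cite[Chapter~8]{He}. Semeraro \cite{Se} described the centralizer in $S$ of a normal subsystem as the kernel of an action on a given normal linking subsystem. Lemma~\ref{L:product} is close to \cite[Theorem~B]{He19}, and its use of $O_p(N_\E(U))$ follows \cite[Chapter~10]{He}.

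\subsection*{Background references}
For saturated fusion systems we use \cite[Part~I]{AKO}. The results on localities that we quote are stated in Section~\ref{S:background}. They come from \cite{Ch22,He15,He19,He21,BCGLO}, all of which are also prerequisites of \cite{He}. No result of \cite{He} or \cite{ChIII} is assumed.

\section{Partial groups and localities}\label{S:background}

\textbf{Throughout the paper, $(\L,\Delta,S)$ is a locality over $\F$, $\N\unlhd\L$ and $T:=\N\cap S$.}

\subsection{Groups}
Maps are written on the right. We use the following standard facts without comment.
\begin{itemize}
\item In a group of characteristic $p$, normal subgroups and normalizers of $p$-subgroups have characteristic $p$.
\item If $P,Y\leq S$, $P$ normalizes $Y$ and $N_Y(P)\leq P$, then $Y\leq P$.
\item A $p'$-element $x$ acting on a $p$-group $Q$ centralizes $Q$ if $[Q,x,x]=1$. By Thompson's $P\times Q$-lemma, it also does so if it centralizes some $U\leq Q$ with $C_Q(U)\leq U$ \cite[Section~8.2]{KS}.
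\end{itemize}

\subsection{Localities}
Write $\D(g)$ for the set of $x$ with $(g^{-1},x,g)\in\D$, and $c_g$ for the map $x\mapsto x^g$ on $\D(g)$. For a word $w$, the set $S_w$ consists of the elements of $S$ which can be conjugated by the entries of $w$ in turn without leaving $S$. The fusion system $\F_T(\N)$ is generated by the maps $c_n\colon S_n\cap T\to T$ with $n\in\N$.
\begin{itemize}
\item[(L1)] $S_w$ is a subgroup, and $w\in\D$ if and only if $S_w\in\Delta$. Let $P\in\Delta$. Then $N_\L(P)$ is a group. If $P\leq S_g$, then $c_g\colon N_\L(P)\to N_\L(P^g)$ is an isomorphism. If $P\leq S_w$ (we say $w\in\D$ \emph{via} $P$), then $P\leq S_{\Pi(w)}$, and the isomorphisms given by the entries of $w$ compose to $c_{\Pi(w)}$. Finally, $x^g=x$ implies $g^x=g$ \cite[2.3, 2.5--2.7]{Ch22}.
\item[(L2)] For $P\in\Delta$, every element of $\Hom_\F(P,S)$ is induced by some $c_g$, and $P$ has a conjugate $P'$ with $N_S(P')\in\Syl_p(N_\L(P'))$ \cite[Lemma~2.10]{He21}.
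\item[(L3)] $T$ is strongly closed in $\F$ and is a maximal $p$-subgroup of $\N$. If $n\in\N$ and $X\leq S_n$, then $X^nT=XT$ \cite[3.1]{Ch22}.
\item[(L4)] If $n\in\N$, $f\in N_\L(T)$ and $(n,f)\in\D$, then $n\in\D(f)$, $(f,n^f)\in\D$, $nf=fn^f$ and $S_{(n,f)}=S_{(f,n^f)}=S_n\cap S_f$ \cite[3.2]{Ch22}.
\end{itemize}
By (L1), $N_\L(X)$ and $C_\L(X)$ are partial subgroups for $X\leq S$, and $C_\L(X)\unlhd N_\L(X)$. The group $O_p(\L)$ is the largest partial normal subgroup contained in $S$, and it is normalized by every element of $\L$ \cite[Section~2]{Ch22}.

Call $w\in\D$ an \emph{exact factorization} of $g$ if $\Pi(w)=g$ and $S_w=S_g$. Then $w^{-1}$ is an exact factorization of $g^{-1}$. Hence, for $x\in\D(g)$, the word $w^{-1}\circ(x)\circ w$ lies in $\D$, and $x^g$ is obtained by conjugating $x$ by the entries of $w$ in turn. For $s\in S$ and $g\in\L$, the word $(s,g)$ is an exact factorization of $sg$, and $g\in\D(s)$ \cite[Lemma~2.8]{He21}. An object $P$ is \emph{$\N$-radical} if $O_p(N_\N(P))\leq P$.
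\begin{itemize}
\item[(L5)] Every $g\in\L$ has an exact factorization $(n,f)$ with $n\in\N$ and $f\in N_\L(T)$ \cite[3.11, 3.12]{Ch22}. So to check that a partial subgroup is normal, it suffices to conjugate by elements of $\N$ and of $N_\L(T)$.
\item[(L6)] If $\M\unlhd\L$, then $\M\N\unlhd\L$ and $\M\N\cap S=(\M\cap S)T$. Each element of $\M\N$ has an exact factorization $(m,n)\in\M\times\N$ \cite[Theorem~1]{He15}.
\item[(L7)] Every $n\in\N$ has an exact factorization $(n_0,n_1,\dots,n_r)$ such that $n_0\in T$ and, for $i\geq1$, the object $P_i:=S_{n_i}$ is $\N$-radical and $n_i\in O^p(N_\N(P_i))$ \cite[Lemma~6.2]{He21}. This is a form of Molinier's version of Alperin's fusion theorem \cite{Mo}.
\end{itemize}

\subsection{Linking localities}
A set of subgroups of $S$ is \emph{$\F$-closed} if it is closed under $\F$-conjugation and overgroups. For an $\F$-closed set $\emptyset\neq\Gamma\subseteq\Delta$, the \emph{restriction} $\L|_\Gamma$ is the locality whose elements and words are those $g$ and $w$ with $S_g,S_w\in\Gamma$. In (L8) and (L9) let $\L$ be a linking locality.
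\begin{itemize}
\item[(L8)] If $\Gamma$ is $\F$-closed and $\F^{cr}\subseteq\Gamma\subseteq\Delta$, then $\L|_\Gamma$ is a linking locality over $\F$. The map $\K\mapsto\K\cap\L|_\Gamma$ is a bijection between the sets of partial normal subgroups, and both it and its inverse preserve inclusions \cite[Theorem~C(a)]{He21}. Moreover, $\L$ is a restriction of a subcentric locality $\L^s$ over $\F$ \cite[Theorem~7.2]{He19}. We write $\N^s$ for the partial normal subgroup of $\L^s$ with $\N^s\cap\L=\N$.
\item[(L9)] We have $O_p(\L)=O_p(\F)$, and $O_p(N_\L(P))=P$ for $P\in\F^{cr}$. The set $\F^s$ is $\F$-closed and contains $\Delta$ and $\F^q\supseteq\F^c$. If $Y\unlhd\F$, then $X\in\F^s$ if and only if $XY\in\F^s$. Let $X$ be fully normalized. Then $X\in\F^s$ if and only if $O_p(N_\F(X))\in\F^c$, if and only if $N_\F(X)$ is constrained; and every member of $\F^s$ contained in $N_S(X)$ lies in $N_\F(X)^s$ \cite[Theorem~A, Propositions~1, 2, 5, Lemmas~3.1, 6.2]{He19}.
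\item[(L10)] The fusion system of any locality with $\F^c\subseteq\Delta$ is saturated. It is enough that $\Delta$ contain each centric $P$ having a fully normalized conjugate $Q$ with $O_p(N_\F(Q))=Q$; this is the reading of $\F^{cr}\subseteq\Delta$ in \cite{He}. Both statements follow from \cite[Theorem~2.2]{BCGLO}; see \cite[Sections~2 and~3]{GH}.
\end{itemize}

\begin{lemma}\label{L:NLT}
If $\L$ is a linking locality, then $(N_\L(T),\Delta,S)$ is a linking locality over $N_\F(T)$.
\end{lemma}

\begin{proof}
As $T\unlhd S$, the triple is a locality \cite[Section~2]{Ch22} and $N_\F(T)$ is saturated. For $P\in\Delta$, the normalizer of $P$ in $N_\L(T)$ is its normalizer in $N_\L(PT)$, so it has characteristic $p$. Each $P\in N_\F(T)^{cr}$ contains $T$, so all $\F$-morphisms on $P$ lie in $N_\F(T)$. Hence $P\in\F^{cr}\subseteq\Delta$, and $\Aut_\F(P)$ is induced by $N_\L(P)\subseteq N_\L(T)$. By Alperin's fusion theorem, the fusion system of $N_\L(T)$ is $N_\F(T)$.
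\end{proof}

\section{Commuting partial normal subgroups}\label{S:commute}

\begin{lemma}\label{L:fix}
For $g\in\L$ the following are equivalent: \textup{(i)} $g$ fixes $\N$; \textup{(ii)} $g$ commutes with $\N$; \textup{(iii)} $\N$ commutes with $g$. They imply that $g\in C_\L(T)$, and that $S_{(n,g)}=S_{(g,n)}=S_n\cap S_g$ for all $n\in\N$ with $(n,g)\in\D$.
\end{lemma}

\begin{proof}
Condition (i) holds for $g$ if and only if it holds for $g^{-1}$, and (ii) for $g$ is (iii) for $g^{-1}$. So we need only compare (i) and (iii). If (iii) holds and $n\in\N\cap\D(g)$, then $n^g=\Pi(g^{-1},ng)=\Pi(g^{-1},gn)=n$.

Assume (i). Each $t\in N_T(S_g)$ lies in $\D(g)$ by (L1), so $t^g=t$ and $t\in S_g$. Thus $T\leq S_g$ and $g\in C_\L(T)$. Now (L4) gives (iii) and the stated equalities.
\end{proof}

\begin{prop}\label{P:general}
Parts \textup{(a)}, \textup{(b)}, \textup{(c)} and the first assertion of \textup{(d)} in Theorem~\ref{T1} hold. If $\M\unlhd\L$ and $\M\cap\N\subseteq S$, then $S_{mn}=S_{(m,n)}$ for all $(m,n)\in\D\cap(\M\times\N)$.
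\end{prop}

\begin{proof}
Lemma~\ref{L:fix} gives (b) and the first assertion of (d). If two partial normal subgroups fix $\N$, then so does their product, by the exact factorizations in (L6). Hence $\N^\perp$ exists. By (b) we have $\N\subseteq(\N^\perp)^\perp$, and $\N^\perp\cap S\leq C_S(\N)$ since conjugation by elements of $S$ is always defined. As $\M$ and $\N$ both fix $\M^\perp\cap\N^\perp$, so does $\M\N$. This gives $\M^\perp\cap\N^\perp\subseteq(\M\N)^\perp$, and the other inclusion is clear.

For the last statement let $(a,b)\in\M\times\N$ be an exact factorization of $mn$, so that $X:=S_{(m,n)}\leq S_{mn}=S_{(a,b)}$. The words $(a^{-1},m,n,n^{-1})$ and $(a^{-1},a,b,n^{-1})$ lie in $\D$ via $X^a$ and have the same product. Hence $z:=a^{-1}m=bn^{-1}\in\M\cap\N\subseteq S$. So $m=az$, $n=z^{-1}b$ and $S_{(a,b)}=S_{(a,z,z^{-1},b)}\leq X$.
\end{proof}

\section{$\N$-radical subgroups and $p'$-elements}\label{S:pprime}

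\textbf{From now on $(\L,\Delta,S)$ is a linking locality. Put $C:=C_S(T)$, $R:=\N^\perp\cap S$ and $O:=O_p(\L)$.}

\smallskip

If $g\in\L$ normalizes an object, then there is a largest subgroup $P_g$ of $S$ normalized by $g$, because $c_g$ is a homomorphism on $S_g$. It is again an object.

\begin{definition}
A \emph{$p'$-element} of $\L$ is an element of order prime to $p$ in $N_\L(P)$ for some $P\in\Delta$. For $X\leq S$ let $\Theta(X)$ be the set of $p'$-elements which centralize $X$. We write $\Theta(X)=1$ if it consists of $\One$ alone.

Let $\F_T^c$ be the set of $U\leq T$ such that $C_T(U')\leq U'$ for all $\F$-conjugates $U'$ of $U$. It contains $T$ and is closed under $\F$-conjugation and overgroups in $T$.
\end{definition}

\begin{lemma}\label{L:local}
Let $P\in\Delta$, $H:=N_\N(P)$ and $U:=P\cap T$.
\begin{itemize}
\item[(a)] If $P$ is $\N$-radical, then $U\in\F_T^c$.
\item[(b)] If $U\in\F_T^c$, then $C_H(U)\leq U$, and every $n\in H$ satisfies $C\leq S_n$ and $[C,n]\leq U$.
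\end{itemize}
\end{lemma}

\begin{proof}
(a) By saturation, some morphism on $N_S(U)\geq P$ takes $U$ to a fully normalized subgroup. By (L2) and (L1) we may therefore assume that $U$ is fully normalized. As $H$ has characteristic $p$ and $U=O_p(H)$, we have $N_{C_T(U)}(P)\leq C_H(U)\leq P$. So $C_T(U)\leq P\cap T=U$. For any conjugate $U'$, a morphism on $N_S(U')$ taking $U'$ to $U$ maps $C_T(U')$ into $U$. Thus $C_T(U')\leq U'$.

(b) For the first claim we may assume $N_S(P)\in\Syl_p(N_\L(P))$. The normal subgroup $C_H(U)$ of $N_\L(P)$ has characteristic $p$. Its Sylow subgroup $C_H(U)\cap S\leq Z(U)$ is central in it, so $C_H(U)\leq U$.

Let $n\in H$. The first claim, applied to $P_n$, gives
\[[N_C(P_n),n]\leq C_{N_\N(P_n)}(P_n\cap T)\leq P_n\cap T.\]
So $n$ normalizes $P_nN_C(P_n)$. By maximality $N_C(P_n)\leq P_n$, whence $C\leq P_n\leq S_n$. Now $[C,n]$ lies in $T$ and centralizes $U$, so it lies in $U$.
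\end{proof}

\begin{lemma}\label{L:key}
Let $P\in\Delta$ and let $x\in N_\L(P)$ be a $p'$-element. Assume one of the following:
\begin{itemize}
\item[(i)] $x$ centralizes a member of $\F_T^c$ contained in $P$;
\item[(ii)] for some $\M\unlhd\L$ we have $x\in\M$, $\M\cap T\leq P$ and $[\M\cap T,x]=1$.
\end{itemize}
Then $x$ centralizes $N_\N(P)$ and $T$. If $x\in\N$, then $x=\One$.
\end{lemma}

When no object is specified, we apply the lemma with $P=P_x$, which contains every subgroup of $S$ centralized by $x$.

\begin{proof}
Put $H:=N_\N(P)$. In case (i) let $Q:=P\cap T$. Then $[Q,x]=1$ by Thompson's lemma, and $C_H(Q)\leq Q$ by Lemma~\ref{L:local}(b). In case (ii) let $Q:=O_p(H)$, so that again $C_H(Q)\leq Q$. Here $Q\cap\M$ is a $p$-subgroup of $\M\cap\N$ containing $\M\cap T$, so it equals $\M\cap T$ by (L3). Hence $[Q,x]\leq\M\cap T$, and again $[Q,x]=1$.

In both cases $Q\unlhd N_\L(P)$, so $[H,x]\leq C_H(Q)\leq Q$. For $h\in H$, the commutator $z:=[h,x]$ is therefore a $p$-element commuting with $x$. Then $h^{x^j}=hz^j$ for all $j$, which forces $z=1$. Thus $x$ centralizes $H$. If $x\in\N$, then $x$ lies in the $p$-group $Z(H)$ and is trivial.

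The hypothesis also holds for $P_x$. So $x$ centralizes $N_T(P_x)$ and normalizes $P_xN_T(P_x)$. By maximality $N_T(P_x)\leq P_x$. Hence $T=N_T(P_x)$, and $x$ centralizes $T$.
\end{proof}

\begin{lemma}\label{L:three}
\begin{itemize}
\item[(a)] If $\N$ contains no non-trivial $p'$-element, then $\N\subseteq O$.
\item[(b)] If $Y\leq S$ normalizes a partial subgroup $\K$, then every $p'$-element in $Y\K$ lies in $\K$.
\item[(c)] Suppose $\F^c\subseteq\Delta$. If $\Theta(X')=1$ for all $\F$-conjugates $X'$ of $X\leq S$, then $X\in\F^q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (L7), $\N=T$.

(b) Let $x=sk$ be a $p'$-element with $s\in Y$ and $k\in\K$. If $x^j=s^jk_j$ with $k_j\in\K$, then $(s^j,s,s^{-1},k_j,s,k)\in\D$ via $P_x$, so $x^{j+1}=s^{j+1}(k_j^sk)$. Thus $x^j\in s^j\K$ for all $j\geq1$. Take $j$ divisible by $|S|$ and congruent to $1$ modulo the order of $x$.

(c) Let $X'$ be a fully centralized conjugate, and suppose that $C_\F(X')$ is not the fusion system of $C_S(X')$. By Alperin's fusion theorem, some $Y\in C_\F(X')^c$ has a non-trivial $p'$-automorphism in $C_\F(X')$. It extends to $X'Y$, fixing $X'$ pointwise, and $X'Y\in\F^c$ by \cite[Lemma~3.14]{He19}. By (L2) the extension is induced by an element of $N_\L(X'Y)$. The $p'$-part of that element is a non-trivial member of $\Theta(X')$, a contradiction.
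\end{proof}

\section{Commuting partial normal subgroups of linking localities}\label{S:linking}

\textbf{Put $\L_T:=N_\L(T)$ and $\C_T:=C_\L(T)$.} By Lemma~\ref{L:NLT}, everything in Section~\ref{S:pprime} applies to $\C_T\unlhd\L_T$, where $\C_T\cap S=C$.

\subsection{A criterion for commuting}

\begin{lemma}\label{L:criterion}
Let $\K\unlhd\L_T$ with $\K\subseteq\C_T$ and $\K\cap S\leq C_S(\N)$. Then $\K\unlhd\L$ and $\K\subseteq\N^\perp$.
\end{lemma}

\begin{proof}
We first show that $\K$ fixes $\N$. By (L7) for $\K\unlhd\L_T$, it suffices to consider an element $k\in O^p(N_\K(Q))$ with $Q=S_k$. Let $n\in\N\cap\D(k)$. By (L4), $X:=S_n\cap Q$ is an object.

Let $(n_0,\dots,n_r)$ be the factorization of $n$ from (L7). By (L3), the successive conjugates of $X$ under its entries stay in $XT\leq Q$. Hence
\[(k^{-1},n_0,k,\;k^{-1},n_1,k,\;\dots,\;k^{-1},n_r,k)\in\D\quad\text{via }X^k,\]
and $n^k=n_0^k\cdots n_r^k$. As $k$ centralizes $n_0\in T$, we may assume that $P:=S_n$ is $\N$-radical and normalized by $n$.

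Since $T\leq Q$ and $\K\cap S\leq C_S(\N)\leq P$, we have
\[[P,n]\leq P\cap T\leq X\qquad\text{and}\qquad[Q,N_\K(Q)]\leq Q\cap\K\leq X.\]
So $n$ and $N_\K(Q)$ lie in the group $N_\L(X)$. The $p'$-elements of $N_\K(Q)$ centralize $P\cap T$, which is in $\F_T^c$ by Lemma~\ref{L:local}(a). By Lemma~\ref{L:key} they centralize $n$. They generate $O^p(N_\K(Q))$, so $n^k=n$.

By Lemma~\ref{L:fix}, $\K$ commutes with $\N$. So $k^n=\Pi(n^{-1},nk)=k$ whenever $k\in\K$, $n\in\N$ and $k^n$ is defined. Now (L5) gives $\K\unlhd\L$, and hence $\K\subseteq\N^\perp$.
\end{proof}

\subsection{The kernel of an action}

\begin{prop}\label{P:kernel}
If $\F^q\subseteq\Delta$, then $\N^\perp$ contains $C_S(\N)$ and $\Theta(T)$.
\end{prop}

\begin{proof}
Let $\V:=N_\F(T)^c_C$, the analogue of $\F_T^c$ for $\C_T\unlhd\L_T$.

\smallskip
\emph{Step 1: If $U\in\F_T^c$ and $V\in\V$, then $UV\in\Delta$.}
Let $X\leq S_g$, and factor $g=nf$ as in (L5). By (L3), $X^gT=(XT)^f$ with $f\in\L_T$. So the conditions
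\[X\cap T\in\F_T^c\qquad\text{and}\qquad XT\cap C\in\V\]
are preserved by $\F$-conjugation. They hold for $X=UV$. If $X$ satisfies them and $x\in\Theta(X)$, then $x$ centralizes $T$ by Lemma~\ref{L:key}. Thus $x$ lies in $\C_T$ and centralizes $XT\cap C$. Lemma~\ref{L:key}, applied in $\L_T$, now gives $x=\One$. Hence $UV\in\F^q\subseteq\Delta$ by Lemma~\ref{L:three}(c).

\smallskip
\emph{Step 2: The action.}
The set $\Gamma:=\{Q\in\Delta\colon Q\cap C\in\V\}$ is $N_\F(T)$-closed. By Lemma~\ref{L:local}(a) it contains the $\C_T$-radical objects of $\L_T$, and so it contains $N_\F(T)^{cr}$ by (L9). Thus $\H:=\L_T|_\Gamma$ is a linking locality over $N_\F(T)$. Let
\[\Omega:=\bigcup\{N_\N(P)\colon P\in\Delta,\ P\cap T\in\F_T^c\}.\]
Take $n\in N_\N(P)$ with $U:=P\cap T\in\F_T^c$. By Lemma~\ref{L:local}(b) and Step~1,
\begin{equation}\label{E:UV}
UV\in\Delta\quad\text{and}\quad n\in N_\N(UV)\qquad\text{for every }V\in\V.
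\end{equation}
Let $w$ be a word in the domain of $\H$, and put $V:=S_w\cap C\in\V$. Then $UV\leq S_w$. By (L1), $n$ can be conjugated by the entries of $w$ in turn, the results lie in $\Omega$, and the last of them is $n^{\Pi(w)}$. So conjugation defines a homomorphism of partial groups $\H\to\Sym(\Omega)$. Let $\K_0\unlhd\H$ be its kernel.

\smallskip
\emph{Step 3: The kernel.}
As $T\subseteq\Omega$, we have $\K_0\subseteq\C_T$. By (L7) and Lemma~\ref{L:local}(a), every element of $\N$ is a product of elements of $\Omega$. As the centralizer of an element of $S$ is a partial subgroup, it follows that $\K_0\cap S=C_S(\N)$.

By (L8), $\K_0=\K\cap\H$ for some $\K\unlhd\L_T$ with $\K\subseteq\C_T$. Then $\K\cap S=C_S(\N)$, and Lemma~\ref{L:criterion} gives $\K\subseteq\N^\perp$.

Let $Q\in\Gamma$ and let $x$ be a $p'$-element of $N_{\C_T}(Q)$. With $n$ and $U$ as in \eqref{E:UV} and $V:=Q\cap C$, the element $x$ normalizes $UV$ and centralizes $U$. So $x$ centralizes $n$ by Lemma~\ref{L:key}. Hence $O^p(N_{\C_T}(Q))\subseteq\K_0$. By (L7) for $\C_T\unlhd\L_T$ we get $\C_T=C\K$, and Lemma~\ref{L:three}(b) gives $\Theta(T)\subseteq\K$.
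\end{proof}

\begin{cor}\label{C:kernel}
For every linking locality, $\N^\perp$ contains $C_S(\N^s)$ and $\Theta(T)$. Moreover, $\Theta(TR)=1$.
\end{cor}

\begin{proof}
The partial normal subgroup $(\N^s)^\perp\cap\L$ of $\L$ fixes $\N$, so it lies in $\N^\perp$. Apply Proposition~\ref{P:kernel} to $\L^s$. An element of $\Theta(TR)$ now lies in $\N^\perp$ and centralizes $\N^\perp\cap S$, so it is trivial by Lemma~\ref{L:key}.
\end{proof}

\subsection{Centric radical partial normal subgroups}

\begin{lemma}\label{L:centric}
\begin{itemize}
\item[(a)] If $\N$ is radical, then $\N$ is centric if and only if $\Theta(T)=1$.
\item[(b)] Let $\K\unlhd\L$ with $O\cap\N\subseteq\K\subseteq\N$ and $\N\cap\Theta(\K\cap S)=\{\One\}$. Then $\Theta(\K\cap S)=\Theta(T)$.
\item[(c)] If $\M\unlhd\L$ is centric radical, then $\K:=\M\cap\N$ satisfies the hypothesis of \textup{(b)}.
\end{itemize}
\end{lemma}

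\begin{proof}
By Lemma~\ref{L:fix} and Corollary~\ref{C:kernel}, $\Theta(T)$ is the set of $p'$-elements of $\N^\perp$. The same holds for any other partial normal subgroup.

(a) If $\N$ is centric, then $\Theta(T)\subseteq\N$, so $\Theta(T)=1$ by Lemma~\ref{L:key}. If $\Theta(T)=1$, then $\N^\perp\subseteq O\subseteq\N$ by Lemma~\ref{L:three}(a).

(b) By hypothesis $\K^\perp\cap\N$ has no non-trivial $p'$-element, so it lies in $O\cap\N\subseteq\K$. Thus each $x\in\Theta(\K\cap S)$ lies in $\K^\perp$ and centralizes $\K^\perp\cap T$. By Lemma~\ref{L:key}(ii), $x\in\Theta(T)$.

(c) Clearly $O\cap\N\subseteq\K$. Let $x\in\N\cap\Theta(\M\cap T)$. Lemma~\ref{L:key}(ii), with the roles of $\M$ and $\N$ exchanged, gives $x\in\Theta(\M\cap S)$. This set is trivial by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\M$ and $\N$ are centric radical, then $\M\cap\N$ is radical, and $\Theta(\M\cap T)=\Theta(T)=1$ by Lemma~\ref{L:centric}. So $\M\cap\N$ is centric by part (a) of that lemma. As $\L$ itself is centric radical, so is $F^*(\L)$.
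\end{proof}

\textbf{From now on put $T^*:=F^*(\L)\cap S$.}

\begin{lemma}\label{L:radical}
Let $\L$ be subcentric. Then every $\N$-radical object $P$ with $R\leq P$ lies in $\delta(\F)$.
\end{lemma}

\begin{proof}
Put $\K:=F^*(\L)\cap\N$. As $N_\K(P)\unlhd N_\N(P)$, the object $P$ is $\K$-radical, so $P\cap\K\in\F^c_{T\cap T^*}$. Hence every $\F$-conjugate $X$ of $P\cap T^*$ contains a member of $\F^c_{T\cap T^*}$. It also contains the strongly closed subgroup $R\cap T^*$. By Lemma~\ref{L:key}, each $x\in\Theta(X)$ centralizes $T\cap T^*$ as well as $R\cap T^*$.

Apply Lemma~\ref{L:centric}(b),(c) with $\M=F^*(\L)$, once to $\N$ and once to $\N^\perp$. It shows that $x\in\Theta(TR)=1$. So $P\cap T^*\in\F^q\subseteq\F^s$ by Lemma~\ref{L:three}(c).
\end{proof}

\subsection{The proof of Theorem~\ref{T1}}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{P:general}, only the statements on linking localities remain.

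(d) If $\M$ commutes with $\N$, then $\M\cap\N\subseteq\N\cap\C_T$. By Lemmas~\ref{L:key} and~\ref{L:three}(a), $\M\cap\N\subseteq S$. So Proposition~\ref{P:general} gives $S_{mn}=S_{(m,n)}$.

(e) Conditions (i) and (ii) imply (v), and (v) implies (iv) by (a). Under (iv) we have $\M\subseteq\C_T$ and $\M\cap S\leq C_S(\N)$. So Lemma~\ref{L:criterion} gives (i).

(f) If $\F^q\subseteq\Delta$, combine (a) with Proposition~\ref{P:kernel}. Suppose $\delta(\F)\subseteq\Delta$. By (L7), each element of $\N^s$ is a product in $\L^s$ of an element of $T$ and of elements $n\in\N^s$ for which $S_n$ is $\N^s$-radical. Such an $S_n$ contains $C_S(\N^s)=(\N^s)^\perp\cap S$. By Lemma~\ref{L:radical}, $S_n\in\delta(\F)\subseteq\Delta$, so $n\in\N^s\cap\L=\N$. Therefore $C_S(\N)=C_S(\N^s)$, and this group lies in $\N^\perp$ by Corollary~\ref{C:kernel}. The other inclusion is in (a).
\end{proof}

\section{Regular localities}\label{S:regular}

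\subsection{The generalized Fitting subgroup}

\begin{lemma}\label{L:Tstar}
\begin{itemize}
\item[(a)] $F^*(\L)=F^*(\L^s)\cap\L$. So $\delta(\F)=\{P\leq S\colon P\cap T^*\in\F^s\}$.
\item[(b)] Let $\K$ be as in Lemma~\ref{L:centric}(b). Then $T\cap T^*\subseteq\K$, and $URO\cap T^*\leq(U\cap\K)RO$ for every $U\leq T$. Moreover, $T^*\leq TRO$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (L9), $\N$ is radical if and only if $\N^s$ is. Assume both are. If $\N$ is centric, then $(\N^s)^\perp\cap\L\subseteq\N^\perp\subseteq\N$, so $\N^s$ is centric by (L8). If $\N^s$ is centric, then $\Theta(T)$ is trivial in $\L^s$ and hence in $\L$, so $\N$ is centric. Now take intersections.

(b) We have $\Theta((\K\cap S)R)=\Theta(TR)=1$. So $\K\N^\perp O$ is centric radical, and $T^*\leq(\K\cap S)RO$ by (L6). The choice $\K=\N$ gives $T^*\leq TRO$.

The subgroup $T\cap RO$ is strongly closed by (L6) and (L3), so $\L_T$ normalizes it. So does $\N$, which centralizes $R$ and normalizes $O$. By (L5), $T\cap RO\leq O\cap\N\subseteq\K$. Hence $T\cap(\K\cap S)RO=\K\cap S$, and in particular $T\cap T^*\subseteq\K$. Finally, if $u\in U$, $y\in RO$ and $uy\in T^*$, then $u\in T\cap(\K\cap S)RO\subseteq\K$.
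\end{proof}

\subsection{Products of subcentric subgroups}

\textbf{In this subsection $\L$ is subcentric, so that $R=C_S(\N)$. Put $\E:=\F_T(\N)$ and $\E':=\F_R(\N^\perp)$.} Each result may also be applied to $\N^\perp$; note that $T\leq C_S(\N^\perp)$.

Let $\Gamma_0:=\{U\leq T\colon UR\in\F^s\}$. As $\N$ centralizes $R$, this set is $\E$-closed, and a word $w$ in $\N$ with $S_w\cap T\in\Gamma_0$ lies in $\D$. So these words define a locality $(\N_0,\Gamma_0,T)$ on the set $\N_0:=\{n\in\N\colon S_n\cap T\in\Gamma_0\}$; compare \cite[Section~9.2]{He19}.

\begin{lemma}\label{L:E}
\begin{itemize}
\item[(a)] If $U\in\F_T^c$ and $V\in\F_R^c$, then $UV\in\F^s$.
\item[(b)] Each $\alpha\in\Aut_\F(T)$ is an automorphism of $\E$. Every $\F$-morphism between subgroups of $T$ has the form $\psi\alpha$ with $\psi$ in $\E$ and $\alpha\in\Aut_\F(T)$. In particular, $\E^c=\F_T^c$.
\item[(c)] $\E$ is saturated and $(\N_0,\Gamma_0,T)$ is a linking locality over $\E$. In particular, $\Gamma_0\subseteq\E^s$.
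\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{L:key} for $\N$ and for $\N^\perp$, a $p'$-element centralizing a conjugate of $UV$ lies in $\Theta(TR)=1$. Apply Lemma~\ref{L:three}(c).

(b) For $U\in\F_T^c$ we have $T\cap R\leq U$, so $N_\N(U)=N_\N(UR)$, where $UR\in\Delta$ by (a). By (L7) and Lemma~\ref{L:local}(a), $\E$ is generated by the automorphisms which these groups $N_\N(U)$ induce on the subgroups $U\in\F_T^c$.

By (L5) for $\N^\perp\subseteq\C_T$, each element of $\L_T$ acts on $T$ as some $h\in N_\L(T)\cap N_\L(R)$ does. Such an $h$ conjugates $N_\N(UR)$ onto $N_\N(U^hR)$, so it preserves $\E$. This proves the first claim. For the second, factor each conjugation map as in (L5) and move the automorphisms of $T$ to the right.

(c) By (a) and (b), $\E^c=\F_T^c\subseteq\Gamma_0$. The generators just found show that $\N_0$ is a locality over $\E$, so $\E$ is saturated by (L10). For $U\in\Gamma_0$, the group $N_{\N_0}(U)$ is the normalizer of $U$ in $N_\N(UR)$, so it has characteristic $p$. The last claim follows from (L9).
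\end{proof}

\begin{lemma}\label{L:product}
Let $U\leq T$ and $V\leq R$. Then $UV\in\F^s$ if and only if $U\in\E^s$ and $V\in(\E')^s$.
\end{lemma}

\begin{proof}
If $UV\in\F^s$, then $UR$ and $VC_S(\N^\perp)$ lie in $\F^s$, and Lemma~\ref{L:E}(c) applies.

Conversely, let $U\in\E^s$ and $V\in(\E')^s$. As in the proof of Theorem~\ref{T1}(d), $T\cap R=\N\cap\N^\perp\leq O$. So by (L9) we may assume that $U$ and $V$ contain $T\cap R$. By Lemma~\ref{L:E}(b), the sets $\E^s$ and $(\E')^s$ are closed under $\F$-conjugation. So we may also assume that $X:=UV$ is fully $\F$-normalized. Note that $X\cap T=U$ and $N_T(X)=N_T(U)$.

If $U'$ is $\E$-conjugate to $U$, then $U'V$ is $\F$-conjugate to $X$, because $\N$ centralizes $V$. A morphism $N_S(U'V)\to N_S(X)$ taking $U'V$ to $X$ embeds $N_T(U')$ in $N_T(U)$. Thus $U$ is fully $\E$-normalized, and $W:=O_p(N_\E(U))\in\E^c=\F_T^c$.

We claim that each characteristic subgroup $A$ of $W$ is strongly closed in $N_\F(X)$. Let $\varphi$ be a morphism of $N_\F(X)$ defined on a subgroup $Y\geq X$. Write $\varphi|_{Y\cap T}=\psi\alpha$ as in Lemma~\ref{L:E}(b). Then $U\psi=U\alpha^{-1}$ is fully $\E$-normalized too. So there is an $\E$-isomorphism $\chi\colon N_T(U\psi)\to N_T(U)$ with $U\psi\chi=U$, and
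\[\varphi|_{Y\cap T}=(\psi\chi)(\chi^{-1}\alpha).\]
The first factor is a morphism of $N_\E(U)$, so it maps $Y\cap A$ into $A$. The second is an automorphism of the fusion system $N_\E(U)$, so it preserves $W$ and $A$. This proves the claim.

Thus $W$ has a central series of strongly closed subgroups, and so $W\unlhd N_\F(X)$ by \cite[Proposition~I.4.6]{AKO}. In the same way, $W':=O_p(N_{\E'}(V))$ lies in $\F_R^c$ and is normal in $N_\F(X)$. By Lemma~\ref{L:E}(a) and (L9), the normal subgroup $WW'$ of $N_\F(X)$ is subcentric in $N_\F(X)$. By (L9) the trivial subgroup is then subcentric in $N_\F(X)$, which means that $N_\F(X)$ is constrained. Hence $X\in\F^s$.
\end{proof}

\begin{lemma}\label{L:delta}
Let $U\leq T$, $V\leq R$ and $P\in\delta(\F)$.
\begin{itemize}
\item[(a)] If $RO\leq P$, then $(P\cap T)R\in\delta(\F)$. If $TO\leq P$, then $T(P\cap R)\in\delta(\F)$.
\item[(b)] $UV\in\delta(\F)$ if and only if $U\cap T^*\in\E^s$ and $V\cap T^*\in(\E')^s$.
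\item[(c)] $UR\in\delta(\F)$ if and only if $U\cap T^*\in\E^s$.
\item[(d)] If $UR$ and $TV$ lie in $\delta(\F)$, then so does $UV$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $T^*\leq TRO$, we have $P\cap TRO\in\delta(\F)$. This group is $(P\cap T)RO$ in the first case and $T(P\cap R)O$ in the second. The factor $O$ may be omitted by (L9), since $YO\cap T^*=(Y\cap T^*)O$ for all $Y\leq S$.

(b) If the two conditions hold, then $UV\cap T^*$ contains $(U\cap T^*)(V\cap T^*)$, which is subcentric by Lemma~\ref{L:product}. Conversely, let $UV\in\delta(\F)$. Lemma~\ref{L:Tstar}(b) with $\K=F^*(\L)\cap\N$ gives $UV\cap T^*\leq(U\cap T^*)RO$. So $(U\cap T^*)R\in\F^s$ by (L9), and $U\cap T^*\in\E^s$ by Lemma~\ref{L:E}(c). The same argument for $\N^\perp$ gives $V\cap T^*\in(\E')^s$.

(c), (d) We have $S\in\delta(\F)$ by Lemma~\ref{L:radical}. So $TR\in\delta(\F)$ by (a), and $R\cap T^*\in(\E')^s$ by (b). Both claims now follow from (b).
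\end{proof}

\subsection{The proof of Theorem~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\L$ be regular. We apply the previous subsection to $\N^s\unlhd\L^s$. The groups $T$, $O$, $T^*$ and $R=C_S(\N)=C_S(\N^s)$ are the same for $\L$ and $\L^s$, by (L9), Lemma~\ref{L:Tstar}(a) and the proof of Theorem~\ref{T1}(f). Put $\E:=\F_T(\N^s)$, which is saturated, and $\Gamma:=\{U\leq T\colon UR\in\Delta\}\subseteq\Gamma_0$.

\smallskip
\emph{Step 1: $(\N,\Gamma,T)$ is a linking locality over $\E$; in particular $\E=\F_T(\N)$.}
Every word $w$ in $\N^s$ has $RO\leq S_w$. So by Lemma~\ref{L:delta}(a), $S_w\in\Delta$ if and only if $S_w\cap T\in\Gamma$. The set $\Gamma$ is $\E$-closed, and we have just seen that $\N=\N_0|_\Gamma$ as partial groups.

Let $U\in\E^{cr}$. Then $N_{\N_0}(U)=N_{\N^s}(UR)$, and (L9) for $\N_0$ shows that $UR$ is $\N^s$-radical. So $U\in\Gamma$ by Lemma~\ref{L:radical}. Now apply (L8) to $\N_0$.

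\smallskip
\emph{Step 2: Each $f\in\L_T$ induces an automorphism of $\N$ by conjugation.}
Let $w=(n_1,\dots,n_r)\in\D$ be a word in $\N$, and put $U:=S_w\cap T$ and $V:=S_f\cap R$. As $RO\leq S_w$ and $TO\leq S_f$, Lemma~\ref{L:delta}(a),(d) gives $UV\in\Delta$. Since $\N$ centralizes $V$ and $TV\leq S_f$,
\[(f^{-1},n_1,f,\;\dots,\;f^{-1},n_r,f)\in\D\quad\text{via }(UV)^f.\]
So $\N\subseteq\D(f)$, and $c_f$ restricts to a homomorphism $\N\to\N$ with inverse $c_{f^{-1}}$.

\smallskip
\emph{Step 3: $\Gamma=\delta(\E)$.}
The automorphisms from Step~2 preserve $T$, and hence preserve $O_p(\N)$ and $F^*(\N)$. By (L5) both are partial normal in $\L$. In particular $O_p(\N)=O\cap\N$. The $p'$-elements of the locality $\N$ are the $p'$-elements $x$ of $\L$ which lie in $\N$, since $P_x\cap T\in\Gamma$ for such $x$ by Lemma~\ref{L:delta}(a).

By Theorem~\ref{T2} and Lemma~\ref{L:centric}(a), both applied in $\N$, the partial normal subgroup $\K:=F^*(\N)$ of $\L$ satisfies the hypothesis of Lemma~\ref{L:centric}(b). So $T\cap T^*\subseteq F^*(\N)$ by Lemma~\ref{L:Tstar}(b). Conversely, by Lemma~\ref{L:centric}(c) in $\L$ and Lemma~\ref{L:centric}(a) in $\N$, the intersection $F^*(\L)\cap\N$ is centric radical in $\N$. So it contains $F^*(\N)$. Thus $F^*(\N)\cap T=T\cap T^*$, and Lemma~\ref{L:Tstar}(a) in $\N$ together with Lemma~\ref{L:delta}(c) gives
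\[\delta(\E)=\{U\leq T\colon U\cap T^*\in\E^s\}=\Gamma.\]

\smallskip
\emph{Step 4: The centralizer.}
As $\N^\perp\subseteq\L_T$ fixes $\N$, Step~2 gives $\N^\perp\subseteq C_\L(\N)$. By (L7) and Corollary~\ref{C:kernel}, $\C_T=C\N^\perp$. So any $c\in C_\L(\N)\subseteq\C_T$ has an exact factorization $(s,k)$ with $s\in C$ and $k\in\N^\perp$. For $n\in\N$ we get $n=n^c=(n^s)^k=n^s$. Hence $s\in R$ and $c\in\N^\perp$. This shows $C_\L(\N)=\N^\perp$.

The equality $\C_T=C\N^\perp$ also shows that $O^p(\C_T)\subseteq\N^\perp$. By Lemma~\ref{L:three}(b), the partial subgroup $O^p(\C_T)$ contains $\Theta(T)$, which is the set of $p'$-elements of $\N^\perp$. So (L7) for $\N^\perp$ gives $\N^\perp=R\,O^p(\C_T)$. Inverting, we obtain $\N^\perp=O^p(\C_T)\,C_S(\N)$.
\end{proof}

\end{document}
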